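# Row insertion and Bender–Knuth involutions for ribbon tableaux

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Leeuwen's spin preserving Knuth correspondence for $r$-ribbon tableaux rests on a bijection between ribbon strips on the two sides of a pair of lattice paths. In general that bijection needs auxiliary data on both sides, so that it proves an identity only after multiplication by a power series. We cancel this common factor bijectively, for arbitrary paths. For paths that are vertical at both ends this solves his "alpine problem", by a polynomial time algorithm that does not use the involution principle. We deduce a spin preserving Knuth correspondence that generalises both the RSK correspondence and the Shimozono–White correspondence. We also obtain spin preserving Bender–Knuth involutions for all $r$, and a positive rule, checkable in polynomial time, for the coefficient of any two-row Schur function in any LLT polynomial.

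*Mathematics Subject Classification:* 05E10.

## 1. Introduction.

The RSK correspondence has a spin preserving analogue for standard ribbon tableaux, due to Shimozono and White [SW]. The analogue for semistandard ribbon tableaux constructed by van Leeuwen [vL] is of a different type: it extends the Burge correspondence and the transpose of the Shimozono–White correspondence. Finding a version of row insertion type leads to an elementary problem about lattice paths, with which we begin. Precise definitions follow in §2.

### 1.1. A cancellation problem.

Fix $r>0$, and encode lattice paths by doubly infinite bit sequences. Write $s\preccurlyeq t$ if $t/s$ is a horizontal $r$-ribbon strip, and $|t/s|$ for its number of ribbons. For bit sequences $m,n$ that differ at finitely many positions, put
$$\mathcal K(m,n)=\{k: m\preccurlyeq k,\ n\preccurlyeq k\},\qquad \mathcal L(m,n)=\{l: l\preccurlyeq m,\ l\preccurlyeq n\}.$$
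The *levels* $h_\ll$ and $h_\gg$ are the lower limits of $m_{i+1}+\dots+m_{i+r}$ as $i\to-\infty$ and $i\to+\infty$. For $a=(a_0,\dots,a_{r-1})\in\mathbf N^r$ put $|a|=\sum_h a_h$ and $\mathrm n(a)=\sum_h ha_h$.

The main theorem of [vL] (5.2.5, with its corollary 5.2.6) gives a bijection between pairs $(a_\ll,l)$ and pairs $(a_\gg,k)$. Here $l\in\mathcal L(m,n)$, $k\in\mathcal K(m,n)$, and $a_\ll,a_\gg\in\mathbf N^r$ are supported on the indices below $h_\ll$ and below $h_\gg$ respectively. So $\min(h_\ll,h_\gg)$ free parameters occur on both sides. Our first result removes them. Reversing the sequences if necessary, we may assume $h_\ll\ge h_\gg$.

**1.1.1. Theorem.** *Let $m,n$ be bit sequences that differ at finitely many positions, with $h_\ll\ge h_\gg$. The constructions below give a bijection between the $k\in\mathcal K(m,n)$ and the pairs $(a,l)\in\mathbf N^r\times\mathcal L(m,n)$ in which $a_h=0$ unless $h_\gg\le h<h_\ll$. It is unchanged when $m$ and $n$ are interchanged, and it satisfies*
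$$|k/m|=|n/l|+|a|,\qquad |k/n|=|m/l|+|a|,$$
$$\operatorname{spin}(k/m)+\operatorname{spin}(k/n)=\operatorname{spin}(m/l)+\operatorname{spin}(n/l)+\mathrm n(a).\tag{1}$$

Take $m=n$ to be a path that is vertical at both ends. Then $a=0$, and the theorem matches the horizontal ribbon strips below the path with those above it, preserving the number of ribbons and their total height. To find such a bijection is the *alpine problem* of [vL, §1.1], where reasons are given to doubt that it has a simple solution. All the rest of this paper grows out of that case.

For edge sequences of partitions one has $h_\ll=r$ and $h_\gg=0$. A family of bijections $\kappa\mapsto(a,\lambda)$ satisfying the first line of (1) is then called a *shape datum*. Fomin's construction ([Fo], [vL, §2.2]) turns it into a bijection between matrices with entries in $\mathbf N^r$ and pairs of semistandard $r$-ribbon tableaux of equal shape on a fixed $r$-core. The weights of the tableaux are the column and row sums of the numbers $|A_{i,j}|$.

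**1.1.2. Theorem.** *The Knuth correspondence $A\mapsto(P,Q)$ obtained from theorem 1.1.1 satisfies $\operatorname{spin}P+\operatorname{spin}Q=\sum_{i,j}\mathrm n(A_{i,j})$, and sends the transpose of $A$ to $(Q,P)$. For $r=1$ it is the RSK correspondence. For every $r$, its restriction to $r$-coloured permutations is the Shimozono–White correspondence. It and its inverse are computable in polynomial time.*

Running times are measured throughout in terms of $r$, the number of letters, and the number of squares of the shapes.

Let $G_{\nu/\lambda}=\sum_Tq^{\operatorname{spin}T}X^{\operatorname{wt}T}$, summed over the semistandard $r$-ribbon tableaux of shape $\nu/\lambda$, be the LLT polynomial [LLT].

**1.1.3. Theorem.** *For each $i$ there is a spin preserving involution on the semistandard $r$-ribbon tableaux of shape $\nu/\lambda$ that changes only the ribbons with entries $i$ and $i+1$, and interchanges their numbers. It is computable in polynomial time, and for $r=1$ it is the Bender–Knuth involution.*

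The same algorithm gives the coefficients in $G_{\nu/\lambda}$ of all Schur functions with at most two rows (corollary 5.1).

### 1.2. Earlier work.

The symmetry of $G_{\nu/\lambda}$ was proved algebraically in [LLT]. Other proofs use inclusion–exclusion [HHL, §10] or the Yang–Baxter equation [CGKM]. Lam [La] deduced the symmetry from the alpine identity, and formulated the problem of finding a ribbon Bender–Knuth involution. The argument of [HHL] has recently been converted into a recursively defined bijection that implicitly uses the Garsia–Milne involution principle; see [OB, §6]. We know of no earlier polynomial time bijection for general $r$.

Schur positivity of $G_{\nu/\lambda}$ in general is due to Grojnowski and Haiman [GH]. Combinatorial rules are known for $r=2$ [CL], for $r=3$ [Bl], and for various special shapes, for instance in [To1]. Jiang, Jing and Liu [JJL] give a positive formula for all Schur coefficients in the case of tuples of vertical strips. Their weights are defined by global comparisons, and they claim no polynomial time bound. Our rule is restricted to two rows, but it holds for all shapes and has such a bound.

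Several of our ingredients are known. The translation of spin into inversions comes from [SSW] and [HHLRU]. The removal of columns of two cells in the two-letter case is used in [La] and [HHL]. Cycling rows, commuting nested rows, and a linear relation for crossing rows appear in the work of Tom [To1, To2], and Keating [Ke] obtains such relations by switching paths. Our two-term recursion also resembles the short exact sequences for $\mathfrak{sl}_2$ fusion products in [CV]. The new point is that, for two letters, such local operations can be made bijective and ordered so as to take any configuration apart with no subtraction.

In §2 we translate ribbon strips into marked intervals, and §3 gives the basic algorithm. In §4 we prove theorem 1.1.1 for paths that admit only finitely many single ribbons, and theorem 1.1.2. Theorem 1.1.3 is proved in §5. The remaining paths are treated in §6, which is the only place where van Leeuwen's bijection is used.

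## 2. Ribbon strips and frames.

### 2.1. Beads, spin and width.

A *bit sequence* is a map $s:\mathbf Z\to\{0,1\}$. It has a *bead* at each position $i$ with $s_i=1$, and $Z(s)$ denotes the set of the other positions. The congruence classes modulo $r$ are called *runners*. The edge sequence of a partition $\lambda=(\lambda_0,\lambda_1,\dots)$ has its beads at the positions $\lambda_i-i-1$.

We write $s\preccurlyeq t$ if $t$ is obtained from $s$ by moving finitely many beads to the right along their runners, with no bead reaching the position in $s$ of the next bead on its runner. A bead that moves from $i$ to $i'$ contributes *ribbons* at the positions $i+r,i+2r,\dots,i'$. Let $I=I(t/s)$ be the set of all these positions, so that $|t/s|=\#I$.

The *witness* $w$ is the bit sequence with $w_i=1$ exactly when some bead occupies position $i$ before, during or after its move. The ribbon at $i$ has *height* $\sum_{0<j<r}w_{i-j}$, and $\operatorname{spin}(t/s)$ is half the sum of the heights. This is a rewording of [vL, definition 5.2.1].

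It is convenient to use instead the total *width*
$$W(t/s)=(r-1)|t/s|-2\operatorname{spin}(t/s).$$
For $A,B\subseteq\mathbf Z$ let $\langle A,B\rangle$ be the number of $(i,j)\in A\times B$ with $0<j-i<r$. Then $\langle A-r,B\rangle=\langle B,A\rangle$. We have $W(t/s)=\langle Z(w),I\rangle$ and $Z(w)=Z(s)\setminus I=Z(t)\setminus(I-r)$, whence
$$W(t/s)=\langle Z(s)\setminus I,\ I\rangle=\langle I-r,\ Z(t)\setminus(I-r)\rangle.\tag{2}$$

### 2.2. The frame of a pair of bit sequences.

A *row* is a non-empty interval $[\alpha,\beta]$ of $\mathbf Z\cup\{\pm\infty\}$ with $\alpha<+\infty$ and $\beta>-\infty$. Its *cells* are the integers $j$ with $\alpha<j\le\beta$. A *lane* is a set of pairwise disjoint rows, and a *frame* is a finite sequence of lanes.

A *filling* $x$ of a frame chooses in each row a point, called its *mark*. The cells of the row that are at most its mark are *black*, and the others are *white*. Their total numbers are $\operatorname{bl}(x)$ and $\operatorname{wh}(x)$. An *inversion* consists of a white cell $j$ together with either a black cell $j$ in a later lane, or a black cell $j+1$ in an earlier lane.

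We call $x$ *low* if $\operatorname{bl}(x)$ is finite, and *high* if $\operatorname{wh}(x)$ is finite. Only such fillings will be considered, so the number $\operatorname{inv}(x)$ of inversions is finite.

Cells of disjoint rows differ by at least $2$, so disjoint rows have no mutual inversions. A lane can therefore be split into consecutive lanes without changing $\operatorname{inv}$. When a frame has finitely many rows, we split each lane into its rows, taken from left to right, and regard the frame as a sequence of rows. If in addition all rows are finite intervals, the frame is *bounded*, and each of its fillings is both low and high.

Now let $m,n$ be such that $\mathcal K(m,n)$ or $\mathcal L(m,n)$ is non-empty; otherwise theorem 1.1.1 is vacuous. On each runner there is a unique order preserving matching of the beads of $m$ and $n$ that moves only finitely many of them. So each bead $p$ has positions $m_p,n_p$, and likewise $k_p,l_p$.

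The beads divide the runners into gaps. To the gap between consecutive beads $p,p'$ we attach the positions on their runner in the range
$$\bigl[\max(m_p,n_p),\ \min(m_{p'},n_{p'})-r\bigr].\tag{3}$$
Unbounded gaps are included, by placing a missing bead $p$ at $-\infty$ and a missing bead $p'$ at $+\infty$. Among sequences obtained by moving finitely many beads, $k\in\mathcal K(m,n)$ holds if and only if every $k_p$ lies in (3). Similarly $l\in\mathcal L(m,n)$ holds if and only if every $l_{p'}-r$ lies in (3). In particular these ranges are non-empty.

Replace each position $rj+\rho$, where $0\le\rho<r$, by the point $j$ of lane $\rho$, and discard the ranges without cells. The result is the *frame of $(m,n)$*. The marks $k_p$ identify $\mathcal K(m,n)$ with its low fillings, and the marks $l_{p'}-r$ identify $\mathcal L(m,n)$ with its high fillings.

**2.2.1. Lemma.** *There are constants $f,f',C$, depending only on $m,n$, such that if $k$ corresponds to the low filling $x$ and $l$ to the high filling $y$, then*
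$$|k/m|=\operatorname{bl}(x)+f,\quad |k/n|=\operatorname{bl}(x)+f',\quad W(k/m)+W(k/n)=2\operatorname{inv}(x)+C,$$
$$|n/l|=\operatorname{wh}(y)+f,\quad |m/l|=\operatorname{wh}(y)+f',\quad W(m/l)+W(n/l)=2\operatorname{inv}(y)+C.$$

*Proof.* Let $F$ be the union, over all beads $p$, of the sets of positions in $(m_p,n_p]$ on the runner of $p$. Define $F'$ similarly from $(n_p,m_p]$. Both sets are finite.

For either filling, let $B$ and $V$ be the sets of positions of its black and white cells. Its number of inversions is $\langle V,B\rangle$. Inspecting each gap gives
$$Z(m)=F\sqcup B\sqcup V\sqcup(F'-r).$$
For $x$ we have $I(k/m)=F\sqcup B$, and for $y$ we have $I(m/l)-r=V\sqcup(F'-r)$. By (2), both $W(k/m)$ and $W(m/l)$ are therefore given by the expression
$$\langle V\sqcup(F'-r),\,F\sqcup B\rangle=\langle V,B\rangle+\langle V,F\rangle+\langle B,F'\rangle+\langle F,F'\rangle.$$
The same holds for $n$, with $F$ and $F'$ interchanged. In the sum of the two expressions, the terms other than $2\langle V,B\rangle$ depend on the filling only through the fixed set $B\sqcup V$. This proves the lemma with $f=\#F$ and $f'=\#F'$. ∎

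## 3. An involution on fillings.

### 3.1. Two moves.

A *rotation* moves the last lane of a frame to the front, and translates it by $+1$ together with its marks. It preserves $\operatorname{bl}$, $\operatorname{wh}$ and $\operatorname{inv}$, directly from the definitions.

An *exchange* applies to two adjacent lanes consisting of single rows $R,R'$. If these rows are disjoint, they are transposed, each keeping its mark. Otherwise put $K=R\cap R'=[c,d]$ and $U=R\cup R'$, and decide in advance which of $K,U$ is to come first. There are three cases.

1. *Both marks lie in $K$.* Replace the rows by $K$ and $U$. The first mark stays in the first lane, and the second mark in the second.
2. *Exactly one mark lies in $K$.* Replace the rows by $K$ and $U$. Give that mark to $K$, and the other to $U$.
3. *Neither mark lies in $K$.* Replace the rows by $R\setminus K$ and $R'\setminus K$, each keeping its mark, and transpose them.

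We call case 3 a *cut*. It can only occur when the two rows are, in some order, $[\alpha,d]$ and $[c,\beta]$ with $\alpha<c\le d<\beta$. They then become $[\alpha,c-1]$ and $[d+1,\beta]$.

**3.1.1. Lemma.** *An exchange is a bijection from the low fillings of a frame to the disjoint union of the sets of low fillings of the one or two frames that can result. The same holds for high fillings. If there is no cut, it preserves $\operatorname{inv}$, and for each $j$ the number of cells $j$ of either colour. A cut lowers both $\operatorname{bl}$ and $\operatorname{wh}$ by $d-c+1$, and lowers $\operatorname{inv}$ by a number that does not depend on the filling.*

*Proof.* The case of disjoint rows is clear. In cases 1 and 2 the marks amount to an ordered pair of points of $K$, or to one point of $K$ and one of $U\setminus K$. This description is valid both before and after the move, because a point of $U\setminus K$ lies in exactly one of the two rows. Case 3 is evidently bijective as well.

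In cases 1 and 2 the multisets of left ends, of marks and of right ends are unchanged. They determine the numbers of black and of white cells $j$ in the two rows together. Hence they also determine the number of inversions between these two rows and any third row.

If the first row has mark $u$ and the second has mark $v$, the number of their mutual inversions is
$$\#\{j\in\mathbf Z: c<j\le d,\ u<j\le v\}+\#\{j\in\mathbf Z: c\le j\le d,\ v<j<u\}.\tag{4}$$
In case 1 the data $c,d,u,v$ are unchanged. In case 2 let $z$ be the mark in $K$. Whatever the order of the marks, (4) equals $z-c$ if the other mark is to the left of $K$, and $d-z$ if it is to the right. So $\operatorname{inv}$ is preserved in both cases.

In case 3 the number (4) is $d-c$ or $d-c+1$, according to the order of the rows, and after the cut the rows are disjoint. The cut removes a white cell $j$ and a black cell $j+1$ for each $j\in K$. Such a pair forms exactly one inversion with each cell $j$ in a later lane, whatever the colour of that cell. It also forms exactly one with each cell $j+1$ in an earlier lane, and none with any other cell outside the two rows. The loss of inversions is therefore independent of the filling. ∎

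We shall choose moves by rules that do not inspect the marks, except to notice whether a cut has occurred. The *history* of a filling is the list of moves applied to it, with the cuts indicated. By the lemma, the low (or high) fillings with a given history correspond bijectively to *all* low (or high) fillings of the final frame.

### 3.2. The sliding algorithm.

In a non-empty bounded frame, the *leader* is the last of the rows with the largest right end. Repeat the following step until no rows remain.

- If the leader is not the last row, exchange it with the next row, with $K$ coming first.
- If it is the last row, and its left end is at least the right end of every other row, then set it aside with its mark.
- Otherwise, rotate.

A row being set aside has no inversions with the remaining rows. After an exchange the leader is the second of the two rows, and after a rotation it is the first row. So the leader travels round and round, drifting to the right, until it is clear of all other rows.

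**3.2.1. Lemma.** *If there are $N$ rows, all contained in $[0,D]$, then the algorithm stops after at most $N^2(D+2)$ steps.*

*Proof.* Only the right end of the leader can increase, so the other rows always have right ends at most $D$. A rotation therefore produces a left end at most $D$, and a cut produces one at most $D+1$. Other exchanges only permute the left ends.

Consider the sum of all $N$ left ends, including those of rows set aside. It never decreases, it increases at each rotation, and it lies between $0$ and $N(D+1)$. So there are at most $N(D+2)$ steps that are not exchanges, and fewer than $N$ exchanges immediately precede each of them. ∎

Given a filling $x$, run the algorithm. In each row $[\alpha,\beta]$ set aside, replace the mark $z$ by $\alpha+\beta-z$. Then undo all the steps, following the history of $x$ backwards. Call the resulting filling $\iota(x)$.

**3.2.2. Theorem.** *For every bounded frame, $\iota$ is an involution with $\operatorname{wh}(\iota(x))=\operatorname{bl}(x)$ and $\operatorname{inv}(\iota(x))=\operatorname{inv}(x)$. In fact $\operatorname{inv}(x)$ depends only on the history of $x$.*

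*Proof.* By lemma 3.1.1, the fillings with a given history correspond bijectively to all choices of marks in the rows set aside. So $\iota(x)$ is defined and has the same history as $x$, which gives $\iota(\iota(x))=x$.

Inversions are lost only in cuts, in numbers fixed by the history, and none remain at the end. Finally, cuts remove equally many black and white cells, and the reflections interchange the numbers of black and white cells that are left. ∎

Here is an example with three rows $[0,1]$. We write $\alpha z\beta$ for the row $[\alpha,\beta]$ with mark $z$. The middle column is computed downwards, and then the right column upwards. After the last line shown, the marked rows are set aside unchanged.

| step | $x$ | $\iota(x)$ |
|---|---|---|
| start | 001, 011, 001 | 011, 001, 011 |
| rotation | 112, 001, 011 | 122, 011, 001 |
| exchange | 111, 002, 011 | 111, 022, 001 |
| exchange | 111, 001, 012 | 111, 001, 022 |
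| rotation | 123, 111, 001 | 133, 111, 001 |
| exchange | 111, 123, 001 | 111, 133, 001 |
| cut | 111, 000, 223 | 111, 000, 233 |

Thus white–black–white is sent to black–white–black, and each has one inversion.

### 3.3. Fillings with one black cell.

List the ends of the rows that have cells in increasing order, breaking ties by the order of the lanes. Write an opening bracket for each left end and a closing bracket for each right end. This is the *bracket word* of the frame.

In a bounded frame, attach to each left end the filling whose only black cell is the first cell of that row. Attach to each right end the filling whose only white cell is the last cell of that row.

**3.3.1. Proposition.** *The involution $\iota$ sends the filling of an opening bracket to the filling of the matching closing bracket.*

*Proof.* We use induction on the length of the history without cuts. The next step of the algorithm depends only on the current frame, so $\iota$ commutes with that step.

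A rotation changes neither the word nor the attached fillings. The same is true for an exchange of disjoint rows, or one in which a row has no cells. If a row with cells is set aside, its brackets are the last two of the word, and the reflection sends the filling of the first to that of the second. The induction hypothesis deals with the other brackets.

There remains an exchange of the leader $[\alpha,\beta]$ with a row $[\alpha',\beta']$, where $\alpha\le\beta'<\beta$ and $\alpha'<\beta'$.

Suppose $\alpha<\beta'$. A cut would remove at least two cells of each colour, so none of our fillings is cut. The word is unchanged. The exceptional cell of a filling keeps its value $j$, and this shows that it stays with the same bracket, except possibly when $\alpha=\alpha'$ and it is a black cell in one of the two rows. In that case both marks lie in $K$ and stay in their lanes, so the conclusion is the same.

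Suppose $\alpha=\beta'$. The brackets of $\alpha$ and $\beta'$ are consecutive, in that order, so they match. Their two fillings are both cut, and become the all white and the all black filling of the resulting frame. These are interchanged by $\iota$. The fillings of the other brackets are not cut, and stay with their brackets. The new word is the old one with the matched pair deleted, so the induction hypothesis applies. ∎

## 4. A shape datum of row insertion type.

Call a bit sequence *tame* if each runner is ultimately constant in both directions. Equivalently, only finitely many single ribbons can be added to it or removed from it. In this section $m$ and $n$ are tame. Their frame then has finitely many rows, of which $r-h_\ll$ have left end $-\infty$ and $r-h_\gg$ have right end $+\infty$.

### 4.1. Equal levels.

**4.1.1. Proposition.** *Let a frame have finitely many rows, with as many left ends $-\infty$ as right ends $+\infty$. Then there is a bijection $x\mapsto y$ from its low fillings to its high fillings with $\operatorname{bl}(x)=\operatorname{wh}(y)$ and $\operatorname{inv}(x)=\operatorname{inv}(y)$. For a bounded frame it is $\iota$.*

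*Proof.* While the frame is not bounded, do the following.

If some row equals $[-\infty,+\infty]$, delete the first such row. In a low filling this row is white, and forms one inversion with each black cell. In a high filling it is black, and forms one inversion with each white cell.

Otherwise take the first row of the form $[\alpha,+\infty]$ and slide it backwards: exchange it with its predecessor, with $U$ coming first, and apply an inverse rotation whenever it is the first row. Stop when a cut occurs or the sliding row becomes $[-\infty,+\infty]$. Until then its left end never increases, and it decreases at each inverse rotation. So it eventually meets a row with left end $-\infty$, and the slide stops then at the latest.

Exchanges preserve the numbers of infinite ends, and a low or high filling admits only finitely many cuts. Hence each such filling reaches a bounded frame. For a fixed history, both the low and the high fillings correspond bijectively to all fillings of that bounded frame.

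Starting from $x$, apply $\iota$ in the bounded frame, and undo the history as a high filling to obtain $y$. The two required equalities hold in the bounded frame. Undoing a move preserves them by lemma 3.1.1. Undoing a deletion adds the equal numbers $\operatorname{bl}(x)$ and $\operatorname{wh}(y)$ to the two numbers of inversions. ∎

With lemma 2.2.1, this proves theorem 1.1.1 for tame sequences with $h_\ll=h_\gg$. The bijection is symmetric in $m,n$ because (3) is. For the alpine problem the frame is bounded, and the solution is simply $\iota$.

As an illustration take $r=3$, and let $m=n$ have its zeros at $3,5,6,7$. This is the path $01000$, used in [vL] to show that individual heights cannot be preserved. Its frame is $[0,2],[1,2],[0,1]$. The strip with ribbons at $3$ and $7$, of heights $2$ and $0$, has marks $1,2,0$, and this filling is fixed by $\iota$. Read as a high filling, it describes a strip on the other side of the path with ribbons at $8$ and $9$, both of height $1$.

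### 4.2. Unequal levels.

Let $t=h_\ll-h_\gg>0$. We raise the level at the right by adding beads far away. For each $d\in\mathbf N$ separately, we match the $k$ with $|k/m|+|k/n|=d$ to the pairs $(a,l)$ with $|m/l|+|n/l|+2|a|=d$.

Let $L_0\ge0$ be minimal such that $m_i=n_i=m_{i+r}$ for all $i\ge L_0$, and put $L=L_0+r(d+1)$. Among the runners that are ultimately empty at the right, choose the $t$ with the smallest residues. Form $\hat m,\hat n$ by adding beads at all positions $i\ge L$ on the chosen runners. Their two levels are equal, so §4.1 gives a bijection $\mathcal K(\hat m,\hat n)\to\mathcal L(\hat m,\hat n)$. We restrict it to the elements whose two strips have $d$ ribbons in total, and identify the two sides.

A bead that can move to the right starts before $L_0$, so it ends before $L$. The elements of $\mathcal K(\hat m,\hat n)$ in question are therefore just the required $k$ with the new beads added. Their ribbons and heights are unchanged.

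In an element of $\mathcal L(\hat m,\hat n)$, the old beads form an element $l\in\mathcal L(m,n)$, and contribute ribbons only at positions before $L_0+r$. Of the new beads only the first on each chosen runner can move, and it stays at a position at least $L-rd=L_0+r$. So these $t$ beads move independently of each other and of $l$, and do not affect the heights of the other ribbons. They contribute the same set $J$ of ribbons to both strips.

To encode $J$, scan the positions $L+r-1,L+r-2,\dots$. Call a chosen runner *active* until the scan meets a position on it that is not in $J$. At each position $i$ on an active runner, record "yes" if $i\in J$ and "no" otherwise. The possible records are exactly the finite words that contain "no" $t$ times and end with it.

Suppose $i\in J$ is met while $t'$ runners are active. Among the positions $i-r+1,\dots,i-1$, the witness is $1$ precisely on the $h_\gg$ ultimately full runners of $m$ and on the $t'-1$ other active runners. So this ribbon has height $h_\gg+t'-1$ in both strips.

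Let $a_h$ be the number of ribbons in $J$ of height $h$. These are the numbers of times that "yes" occurs directly before each successive "no". Hence $J\mapsto a$ is a bijection onto the vectors supported on $h_\gg\le h<h_\ll$. The set $J$ contributes $|a|$ ribbons to each strip, and $\mathrm n(a)$ to the sum of their spins. This gives (1), and proves theorem 1.1.1 for all tame sequences. ∎

### 4.3. The case of partitions.

*Proof of theorem 1.1.2.* Let $m,n$ be the edge sequences of $\mu,\nu$. Then $k,l$ are the edge sequences of partitions $\kappa,\lambda$, and §4.2 defines a shape datum that is symmetric in $\mu,\nu$. This gives the statement about transposition. Summing (1) over the squares of a growth diagram gives the spin identity. The frame of $(\hat m,\hat n)$ is bounded and of polynomial size, so lemma 3.2.1 gives the running time in both directions.

For $r=1$ the rows are disjoint and ordered from left to right. They are set aside one after another, so $\iota$ reflects each mark in its own range (3). In terms of parts this reads
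$$a=\kappa_0-\max(\mu_0,\nu_0),\qquad \lambda_i=\min(\mu_i,\nu_i)+\max(\mu_{i+1},\nu_{i+1})-\kappa_{i+1}.$$
This is the shape datum of the RSK correspondence [vL, §3.1].

For coloured permutations, the only local rule that involves a choice is the one where $\mu=\nu$ and $\kappa/\mu$ is a single ribbon, say of height $h$. The Shimozono–White rule [vL, §4.5] takes for $\mu/\lambda$ the first removable ribbon of height $h$ at a larger position. If there is none, it takes $\lambda=\mu$ and for $a$ the unit vector $e_h$.

In the frame of $(\hat m,\hat m)$, a left end at position $i$ gives an addable ribbon at $i+r$, and a right end at $i$ gives a removable ribbon at $i+r$. So the bracket word lists these ribbons by position. The sum of $r$ consecutive bits falls from $h+1$ to $h$ at an addable ribbon of height $h$. It rises from $h$ to $h+1$ at a removable one, and is constant elsewhere. The bracket matching an addable ribbon is therefore the next removable ribbon of the same height.

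The removable ribbons of $\hat m$ are those of $m$, followed by those of the new beads. By proposition 3.3.1 our shape datum removes the ribbon prescribed by the Shimozono–White rule if there is one. Otherwise it removes a new ribbon of height $h$, which means $\lambda=\mu$ and $a=e_h$. ∎

## 5. Bender–Knuth involutions and two-row coefficients.

*Proof of theorem 1.1.3.* A semistandard ribbon tableau is a chain for $\preccurlyeq$. Let $s\preccurlyeq k\preccurlyeq s'$ be the edge sequences bounding its entries $i$ and $i+1$. We keep $s,s'$ fixed and vary $k$.

Add beads to all three sequences at every position beyond the last bead of $s'$. This affects neither the possible $k$ nor the ribbons and their heights. All sequences now have finitely many zeros, so the frames that occur below are bounded.

Write $k^+$ for $k$ translated by $r$ to the right, and put $n=(s')^+$. In such a bounded frame, the filling that describes $k$ as a low filling describes $k^+$ as a high filling. Applying this and lemma 2.2.1 to the pair $(n,n)$ gives
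$$k\preccurlyeq s'\iff k^+\preccurlyeq n\iff n\preccurlyeq k,\qquad W(s'/k)=W(n/k^+)=W(k/n).$$
So the possible $k$ form the set $\mathcal K(s,n)$, and correspond to the fillings $x$ of the frame of $(s,n)$. Lemma 2.2.1 for that pair gives
$$|k/s|=\operatorname{bl}(x)+f,\qquad |s'/k|=\operatorname{wh}(x)+f,\qquad W(k/s)+W(s'/k)=2\operatorname{inv}(x)+C.\tag{5}$$
Hence $\iota$ interchanges the numbers of ribbons in the two strips and preserves their total spin. Lemma 3.2.1 bounds the running time. For $r=1$, it reflects each part of the middle partition in the interval of its possible values, which is the Bender–Knuth involution. ∎

For a tableau $T$ with only two letters, run the sliding algorithm on the filling just described. Take the rows in the order in which they are set aside, and read the colours of the cells of each from right to left. Call $T$ *dominant* if every prefix of this word has at least as many black as white letters.

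**5.1. Corollary.** *For all $r$, all shapes $\nu/\lambda$ and all $i\ge j\ge0$, the coefficient of the Schur function $s_{(i,j)}$ in $G_{\nu/\lambda}$ is $\sum_Tq^{\operatorname{spin}T}$, summed over the dominant tableaux of shape $\nu/\lambda$ and weight $(i,j)$. Dominance can be tested in polynomial time.*

*Proof.* Since $G_{\nu/\lambda}$ is symmetric, the coefficient can be computed in two variables $X_0,X_1$. By theorem 3.2.2 and (5), all tableaux with a given history have the same spin. Their weight generating function is
$$(X_0X_1)^e\prod_{[\alpha,\beta]}s_{(\beta-\alpha)}(X_0,X_1).$$
Here the product is over the rows set aside, and $e$ is $f$ plus the number of black cells lost in cuts.

By Pieri's rule, the product is the sum of $s_{(b,b')}(X_0,X_1)$ over the choices of marks that satisfy the prefix condition, where $b$ and $b'$ count the black and white cells. Multiplication by $(X_0X_1)^e$ turns this term into $s_{(b+e,b'+e)}$, and $(b+e,b'+e)$ is the weight of the corresponding tableau. ∎

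## 6. Arbitrary bit sequences.

It remains to prove theorem 1.1.1 when $m$ is not tame. We use our moves to reach frames for which the superfluous parameters of van Leeuwen's bijection are never changed. Rows without cells are discarded throughout this section.

A frame with $r'$ lanes is the frame of a pair $(z,z)$ for ribbons of size $r'$: the zeros of $z$ are the positions $r'j+\rho$ for which $j$ is a cell in lane $\rho$. The *depth* at $i$ is the number of zeros among $z_{i+1},\dots,z_{i+r'}$. The finite ends of the rows form a possibly infinite bracket word. The depth goes up by $1$ at each opening bracket, down by $1$ at each closing one, and is constant elsewhere.

For the frame of $(m,n)$, the sequence $z$ differs from $m$ at finitely many positions. The upper limits of the depth at the left and at the right are therefore $g_0=r-h_\ll$ and $g=r-h_\gg\ge g_0$.

Index the components of $a$ by the width $e=r-1-h$. By lemma 2.2.1, we need a bijection between low fillings $x$ and pairs $(a,y)$, with $y$ a high filling and $a=(a_e)_{g_0\le e<g}$, such that
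$$\operatorname{bl}(x)=\operatorname{wh}(y)+|a|,\qquad \operatorname{inv}(x)=\operatorname{inv}(y)+\sum_e e\,a_e.\tag{6}$$
This formulation does not involve the number of lanes.

**6.1. Lemma.** *Such a bijection exists for any frame with these upper limits whose depth is everywhere at most $g$.*

*Proof.* Apply the bijection $(a_\ll,l)\leftrightarrow(a_\gg,k)$ of [vL, corollary 5.2.6], recalled in §1.1, to $(z,z)$. The levels are $r'-g_0$ and $r'-g$. We use two of its properties.

- By [vL, definition 5.2.3], one has $l\preccurlyeq k$, and $(a_\ll)_h=(a_\gg)_h$ unless $k/l$ has a ribbon of height $h$.
- If $a_\gg=0$, then $|k/z|=|z/l|+|a_\ll|$ and $2\operatorname{spin}(k/z)=2\operatorname{spin}(z/l)+\mathrm n(a_\ll)$. This is the computation proving [vL, theorem 5.2.7], which uses nothing about the bit sequences except that $a_\gg=0$.

A ribbon of $k/l$ at position $i$ comes from one of $z/l$ or of $k/z$, so $z_{i-r'}=0$ or $z_i=0$. Thus $\sum_{0<j<r'}z_{i-j}$ equals a sum of $r'$ consecutive bits of $z$, and is at least $r'-g$. The witness of $k/l$ is termwise at least $z$, so the ribbon has height at least $r'-g$.

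It follows that $a_\gg$ consists of the components of $a_\ll$ with index below $r'-g$. Restricting to $a_\gg=0$ gives a bijection between the $k$ and the pairs $(a_\ll,l)$ with $a_\ll$ supported on $r'-g\le h<r'-g_0$. With $e=r'-1-h$, the second property becomes (6). ∎

**6.2. Lemma.** *If $m$ is not tame, there is a rule for choosing moves under which every low or high filling of the frame of $(m,n)$ reaches a frame of depth at most $g$, with the same upper limits.*

*Proof.* The depth changes infinitely often towards at least one end, so it is less than $g$ infinitely often towards that end. Reversing the lanes, negating all coordinates and interchanging the colours preserves inversions. We may therefore assume that this happens at the right. We shall use only this fact, and that the depth exceeds $g$ at finitely many positions.

Let $N_j$ be the number of cells equal to $j$, which is the depth at $r'j-1$. After some rotations we have $N_j<g$ for infinitely many $j>0$. Suppose the maximal depth is $D>g$. Take the last opening bracket that leads to depth $D$, call its row the leader, and give it a lane of its own.

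Slide the leader forwards, rotating whenever its lane is last. To pass a lane, exchange the leader with the rows of that lane that it meets, from left to right; the other rows are just transposed. In an exchange without a cut, the new leader is the one of $K,U$ that has the old leader's left end, and it comes second. The other row cannot have that same left end, since the depth would then reach $D+1$. Stop as soon as a cut occurs or the leader has no cells.

Passing a lane leaves at most two lanes behind the leader: all rows left behind are contained in rows of the old lane, except possibly the one arising from the first exchange. If the leader meets infinitely many rows of the lane, it is unbounded and contains all but possibly the first. For those rows no cut is possible, and all exchanges but at most one simply transpose two marked rows. So the passage is well defined, and the conclusions of lemma 3.1.1 hold for it.

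An exchange without a cut preserves the values of the four ends. It either preserves the bracket word or, when $K$ has no cells, deletes two adjacent brackets of opposite kinds. The depths at the remaining brackets are unchanged. In particular the depth never exceeds $D$, and the leader's opening bracket leads to depth $D$ until it is deleted.

We claim that the slide stops. Let $\alpha_0$ be the initial left end of the leader; this end changes only in rotations. When the leader $[\alpha,\beta]$ is rotated, $N_{\alpha+1}$ drops from $D$ to $D-1$, and $N_{\beta+1}$ increases by $1$ if $\beta$ is finite. Nothing else changes the $N_j$. After $t$ rotations we therefore have
$$\sum_{\alpha_0<j\le\alpha_0+t}N_j=(D-1)t\ge gt.$$
None of these $t$ rotations increased this sum. But for large $t$ its initial value was less than $gt$, since $N_j\le g$ for almost all $j$, with strict inequality infinitely often. This proves the claim.

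Repeat the procedure while the maximal depth exceeds $g$. There are finitely many opening brackets leading to a depth above $g$, and each slide that ends without a cut reduces their number. A low or high filling admits only finitely many cuts, so the process ends. Each slide alters only a finite part of the bracket word, so the behaviour of the depth at the two ends is preserved. ∎

For each history in lemma 6.2, apply lemma 6.1 to the final frame. Undoing the history adds the same constant to $\operatorname{bl}(x)$ and to $\operatorname{wh}(y)$, and the same constant to $\operatorname{inv}(x)$ and to $\operatorname{inv}(y)$. So (6) is preserved. The construction depends only on the frame of $(m,n)$, and is therefore symmetric in $m,n$. This completes the proof of theorem 1.1.1. ∎

## 7. Conclusion.

Sliding one row past the others, and replacing overlapping rows by their intersection and union, decomposes the two-letter ribbon tableaux of any shape into products of intervals on which the spin is constant. Reflecting these intervals solves the alpine problem. It also gives the Bender–Knuth involutions and the Knuth correspondence of row insertion type.

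We have not obtained the full Schur expansion of $G_{\nu/\lambda}$. A cut discards columns of two cells, whose entries are forced when there are only two letters. With three or more letters they are not forced, and the pieces that arise are no longer frames. Extending corollary 5.1 by this method would require a larger class of objects that is closed under exchanges.
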